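\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}_g}
\newcommand{\dist}{\operatorname{dist}}

\title[A short proof of spectral Beurling--Selberg approximation]
{A short proof of the spectral Beurling--Selberg approximation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of El Kaouni's spectral
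Beurling--Selberg theorem on closed Riemannian manifolds, including the
decay of the coefficients and their stability under Hausdorff
perturbations. We embed the manifold in a Euclidean space and mollify a
Lipschitz cutoff there. Because mollification is linear, one estimate
gives both decay and stability, and no regularized distance is needed.
The spectral input comes from one application of the maximum principle.
The argument also removes the hypothesis on the sup norms of the
eigenfunctions: on every closed manifold we obtain the $L^1$-gap that
the original theorem gives for a uniformly bounded eigenbasis.
\end{abstract}

\maketitle

\section{Introduction}

Beurling and Selberg showed how to enclose the indicator function of an
interval between two trigonometric polynomials of given degree whose
integrals are as close as possible. Their construction leads directly to
the Erd\H{o}s--Tur\'an inequality; see \cite{Vaaler}. If the interval is
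allowed to move along the sequence being counted, as in the work of
Martin and Sitar \cite{MS}, one must also know how the coefficients
change with the interval.

Let $(\M,g)$ be a compact connected Riemannian manifold without boundary,
of dimension $d$. The role of the exponentials is now played by an
orthonormal basis $(\varphi_j)_{j\geq0}$ of Laplace eigenfunctions, with
eigenvalues $(\lambda_j)_{j\geq0}$. Colzani, Gigante, and Travaglini
\cite[Theorem 3.1]{CGT} obtained majorants and minorants for measurable
subsets of $\M$ by means of a band-limited kernel. From their
construction Amri \cite[Theorem 2.1]{Amri} derived a bound for a weighted
sum of the coefficients, which he applied to the Sato--Tate problem.
Neither statement contains the coefficient bounds or the stability
estimates given below. These are due to El Kaouni
\cite[Theorem 3.3]{EK}, who uses them to prove equidistribution results
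for moving sets. The aim of this note is to prove his theorem by a
simpler argument.

The sets under consideration are those for which
\begin{equation}\label{tube}
\vol\bigl((\partial A)^{(r)}\bigr)\leq C_{\partial A}\,r^q
\qquad(0<r<r_0),
\end{equation}
where $(\partial A)^{(r)}$ is the open $r$-neighbourhood of the boundary.
Such a constant $C_{\partial A}$ exists precisely when $\partial A$ has
finite upper $(d-q)$-dimensional Minkowski content. We write
$A^c:=\M\setminus A$, and we compare two sets through the Hausdorff
distances
\[
h^+(A,B):=d_H^g\bigl(\overline A,\overline B\bigr),
\qquad
h^-(A,B):=d_H^g\bigl(\overline{A^c},\overline{B^c}\bigr).
\]

\begin{theorem}\label{main}
Fix $0<q\leq d$, $0<r_0<1$, and an integer $s>d$. Let $0<r<r_0$ and
$T\geq1$. To each set $A\subset\M$ with nonempty boundary, given with a
constant $C_{\partial A}$ satisfying \eqref{tube}, one can attach
real-valued spectral polynomials
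\[
P_A^\pm=\sum_{\lambda_j<T}c_{j,A}^\pm\varphi_j
\]
so that the following statements hold, with a constant $K_{\M,s}>0$.
\begin{enumerate}
\item \emph{Approximation.}
\begin{enumerate}
\item At every point of $\M$, we have $P_A^-\leq\ind_A\leq P_A^+$.
\item For all integers $n,j\geq1$ with $\lambda_j<T$,
\[
|c_{j,A}^\pm|\ll_{\M,n}
\frac{C_{\partial A}\|\varphi_j\|_\infty}{r^{n-q}\lambda_j^{n/2}}.
\]
\item The gap satisfies
\[
\int_\M(P_A^+-P_A^-)\,d\!\vol
\leq C_{\partial A}r^q
+\frac{K_{\M,s}C_{\partial A}}{r^{s-q}T^{(s-d)/2}}.
\]
\end{enumerate}
\item \emph{Stability.} Let $B$ be a second such set, with constant
$C_{\partial B}$.
\begin{enumerate}
\item For all integers $n,j\geq1$ with $\lambda_j<T$,
\[
|c_{j,A}^\pm-c_{j,B}^\pm|\ll_{\M,n}
\frac{(C_{\partial A}+C_{\partial B})\,h^\pm(A,B)\,\|\varphi_j\|_\infty}
{r^{n+1-q}\lambda_j^{n/2}}.
\]
\item The constant terms satisfy
\[
|c_{0,A}^\pm-c_{0,B}^\pm|\ll_{\M}
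\frac{h^\pm(A,B)}{r}
+\frac{K_{\M,s}|C_{\partial A}-C_{\partial B}|}{r^{s-q}T^{(s-d)/2}}.
\]
\end{enumerate}
\end{enumerate}
All constants are effective and depend only on the data indicated.
\end{theorem}

In \cite[Theorem 3.3]{EK}, $C_{\partial A}$ is the least constant in
\eqref{tube}, and it is assumed in addition that
$\|\varphi_j\|_\infty\ll_\M\lambda_j^\beta$ for some $\beta\geq0$ and
that $s>d+4\beta$. The conclusions there have $T^{(s-d-4\beta)/2}$ in
place of $T^{(s-d)/2}$, and are otherwise the same. Since $T\geq1$,
Theorem \ref{main} contains that result. It is stronger whenever
$\beta>0$; the exponent available on an arbitrary manifold is
$\beta=(d-1)/4$ \cite{Hormander68}.

We also recover the version for families \cite[Corollary 3.5]{EK}, again
with no hypothesis on the eigenfunctions.

\begin{corollary}\label{family}
Suppose that the sets of a family $\mathcal A=(A_i)_{i\in I}$ have
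nonempty boundaries and satisfy \eqref{tube} with one constant
$C_{\partial\mathcal A}$. Then Theorem \ref{main} holds for its members
with $C_{\partial\mathcal A}$ in place of $C_{\partial A}$ and
$C_{\partial B}$, and for all $k,\ell\in I$,
\[
|c_{0,A_k}^\pm-c_{0,A_\ell}^\pm|\ll_\M\frac{h^\pm(A_k,A_\ell)}{r}.
\]
\end{corollary}

We keep the outline of \cite{EK}: choose a smooth majorant of $\ind_A$,
truncate its expansion, and add a constant to compensate for the tail.
Most of the work in \cite{EK} concerns the first step. There the distance
to $A$ is smoothed first and is then composed with a cutoff. This
requires Fraenkel's regularized distance, a Hausdorff stability estimate
for all its derivatives, a comparison of distances in normal charts, a
gluing argument, and covariant Leibniz and Fa\`a di Bruno formulas
\cite[Lemma 3.1, Appendices A and B]{EK}. We perform the two operations
in the opposite order, and we smooth in an ambient Euclidean space. The
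set then enters only through a bounded function $u_A$, which is never
differentiated, and the majorant is linear in $u_A$. Stability is simply
the derivative estimate applied to $u_A-u_B$, and none of the tools just
listed is needed.

For the truncation, \cite{EK} uses Weyl's law and the gradient estimate
of Arnaudon, Thalmaier, and Wang \cite{ATW}. We replace both by one short
computation with Bochner's formula, applied to a block of eigenfunctions
at a time. Working with blocks is also what removes $\beta$.

The individual ingredients are classical. Mollified cutoffs of
neighbourhoods appear in \cite[Theorem 1.4.1]{HormanderBook}, and
smoothing on a manifold through a Euclidean embedding was used by Nash
\cite{Nash}. The maximum principle argument is that of Li and Yau
\cite{LY}, and Wang and Zhou \cite[Section 2]{WZ} bound the spectral
function with it in essentially the way we do. The estimate of dyadic
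blocks by Cauchy--Schwarz is standard and also occurs in \cite{Amri}.
Our contribution is the observation that these suffice for the whole of
Theorem \ref{main}.

\subsection*{Organization of the paper}
Section \ref{notation} collects notation. Section \ref{spectral}
constructs the cutoff and proves Theorem \ref{main} and Corollary
\ref{family}. The two spectral lemmas are proved in Appendix \ref{tools}.
No result of \cite{EK} is used. We do not revisit the conditional
arithmetic applications of \cite{EK}, in which Theorem \ref{main} can be
substituted for the original statement.

\section{Notation and conventions}\label{notation}

\subsection{Riemannian geometry}
The manifold $\M$ is smooth, $d\geq1$, and $\vol(\M)=1$. Integrals and
$L^p$-norms on $\M$ refer to $\vol$. We write $d_g$ for the geodesic
distance and $B_g(x,\rho)$ for an open geodesic ball, and we fix
$\kappa\geq0$ with $\operatorname{Ric}_g\geq-\kappa g$. The Laplacian is
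$\Delta=-\operatorname{div}\nabla$. Its eigenvalues are
$0=\lambda_0<\lambda_1\leq\cdots$, and $\varphi_0=1$. The other
$\varphi_j$ may be real or complex. Put
\[
\widehat f(j):=\int_\M f\,\overline{\varphi_j},
\qquad
S_Tf:=\sum_{\lambda_j<T}\widehat f(j)\varphi_j.
\]
The projection $S_T$ does not depend on the basis, so it preserves real
functions. For $k\geq0$, define
\[
\D_{2k}f:=\Delta^kf,\qquad \D_{2k+1}f:=\nabla\Delta^kf.
\]
Thus $\D_n$ is a linear differential operator of order $n$, and it
annihilates constants if $n\geq1$.

\subsection{The ambient Euclidean space}
Fix a smooth embedding of $\M$ in some $\R^N$, and regard $\M$ as a
subset of $\R^N$. The embedding need not be isometric. By compactness it
is bi-Lipschitz, so after a dilation there is $L\geq1$ with
\begin{equation}\label{bilip}
L^{-1}d_g(x,y)\leq|x-y|\leq d_g(x,y)\qquad(x,y\in\M).
\end{equation}
An explicit choice is given in Remark \ref{effective}. The symbol $\dist$
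denotes Euclidean distance. Fix also a nonnegative smooth function $\eta$
of integral $1$, supported in the unit ball of $\R^N$, and put
$\eta_\delta(z):=\delta^{-N}\eta(z/\delta)$. Constants depending on $\M$
may depend on these fixed choices.

\section{Spectral Beurling--Selberg approximation}\label{spectral}

\subsection{Construction of a stable cutoff}

\begin{lemma}\label{cutoff}
Let $0<r<1$. To each nonempty set $A\subset\M$ one can attach a function
$f_A\in C^\infty(\M)$ with the following properties.
\begin{enumerate}
\item We have $\ind_A\leq f_A\leq1$. If $x\notin(\partial A)^{(r)}$, then
$f_A$ equals the constant $\ind_A(x)$ in a neighbourhood of $x$.
\item For every $n\geq0$ and all nonempty $A,B\subset\M$,
\[
\|\D_nf_A\|_\infty\ll_{\M,n}\frac1{r^n},
\qquad
\|\D_n(f_A-f_B)\|_\infty\ll_{\M,n}\frac{h^+(A,B)}{r^{n+1}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta:=r/(6L)$. Let $\theta(t):=\min\{1,\max\{0,2-t\}\}$, a
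$1$-Lipschitz function equal to $1$ for $t\leq1$ and to $0$ for $t\geq2$.
Define
\[
u_A(z):=\theta\left(\frac{\dist(z,A)}{\delta}\right)\quad(z\in\R^N),
\qquad
f_A:=(\eta_\delta*u_A)|_\M.
\]

(1) Clearly $0\leq f_A\leq1$. If $y\in A$, then $u_A=1$ on the Euclidean
$\delta$-ball about $y$, so $f_A(y)=1$. If $d_g(y,A)\geq r/2$, then
$\dist(y,A)\geq3\delta$ by \eqref{bilip}. In that case $u_A=0$ on the
$\delta$-ball about $y$, so $f_A(y)=0$.

Now let $x\notin(\partial A)^{(r)}$. The connected set $B_g(x,r)$ misses
$\partial A$, so it lies in $A$ or in $A^c$. Accordingly, $f_A=1$ or
$f_A=0$ throughout $B_g(x,r/2)$.

(2) Let $u$ be any bounded continuous function on $\R^N$. By the chain
rule and the compactness of $\M$, and since $\delta\leq1$,
\begin{equation}\label{linear}
\begin{aligned}
\bigl\|\D_n\bigl((\eta_\delta*u)|_\M\bigr)\bigr\|_\infty
&\ll_{\M,n}\max_{|\alpha|\leq n}
\|(\partial^\alpha\eta_\delta)*u\|_{L^\infty(\R^N)}\\
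&\ll_{\M,n}\delta^{-n}\|u\|_{L^\infty(\R^N)}.
\end{aligned}
\end{equation}
The choice $u=u_A$ gives the first estimate. By the triangle inequality
and the upper bound in \eqref{bilip},
$|\dist(z,A)-\dist(z,B)|\leq h^+(A,B)$ for all $z\in\R^N$. Hence
$|u_A-u_B|\leq h^+(A,B)/\delta$, and the choice $u=u_A-u_B$ gives the
second.
\end{proof}

\subsection{Majorants and minorants}
We use two estimates for a function $f\in C^\infty(\M)$, both proved in
Lemma \ref{decay}. For integers $n,j\geq1$ and $s>d$, and for $T\geq1$,
\begin{align}
|\widehat f(j)|
&\ll_\M\lambda_j^{-n/2}\|\varphi_j\|_\infty\|\D_nf\|_1,
\label{coefficient}\\
\|f-S_Tf\|_\infty
&\ll_\M T^{-(s-d)/2}\|\D_sf\|_1.
\label{tail}
\end{align}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n\geq1$. By Lemma \ref{cutoff}(1), $\D_nf_A$ vanishes outside
$(\partial A)^{(r)}$, and $\D_n(f_A-f_B)$ vanishes outside
$(\partial A)^{(r)}\cup(\partial B)^{(r)}$. Lemma \ref{cutoff}(2) and
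\eqref{tube} therefore give
\begin{align}
\|\D_nf_A\|_1
&\ll_{\M,n}C_{\partial A}\,r^{q-n},\label{one}\\
\|\D_n(f_A-f_B)\|_1
&\ll_{\M,n}(C_{\partial A}+C_{\partial B})\,h^+(A,B)\,r^{q-n-1}.
\label{two}
\end{align}
By \eqref{tail} and \eqref{one}, there is a constant $K_{\M,s}$ such that
\[
\|f_A-S_Tf_A\|_\infty\leq
\varepsilon_A:=\frac{K_{\M,s}C_{\partial A}}{2\,r^{s-q}T^{(s-d)/2}}.
\]
The set $A^c$ has the same boundary as $A$. We give it the same constant,
so that $\varepsilon_{A^c}=\varepsilon_A$, and we define
\[
P_A^+:=S_Tf_A+\varepsilon_A,\qquad P_A^-:=1-P_{A^c}^+.
\]

Then $P_A^+\geq f_A\geq\ind_A$ and $P_A^-\leq1-\ind_{A^c}=\ind_A$, which
is (1a). The function $f_A+f_{A^c}-1$ is at most $1$ and vanishes outside
$(\partial A)^{(r)}$. Since $S_T$ preserves integrals,
\[
\int_\M(P_A^+-P_A^-)
=\int_\M(f_A+f_{A^c}-1)+2\varepsilon_A
\leq C_{\partial A}r^q+2\varepsilon_A,
\]
which is (1c).

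For $j\geq1$ with $\lambda_j<T$, we have $c_{j,A}^+=\widehat{f_A}(j)$.
Inserting \eqref{one} and \eqref{two} into \eqref{coefficient} gives (1b)
and (2a) for the majorants. Also $c_{0,A}^+=\int_\M f_A+\varepsilon_A$,
whence
\[
|c_{0,A}^+-c_{0,B}^+|
\leq\|f_A-f_B\|_\infty+|\varepsilon_A-\varepsilon_B|,
\]
and Lemma \ref{cutoff}(2) with $n=0$ gives (2b) for the majorants. The
statements for the minorants follow from $P_A^-=1-P_{A^c}^+$ and
$h^-(A,B)=h^+(A^c,B^c)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{family}]
Apply Theorem \ref{main} with $C_{\partial A_i}=C_{\partial\mathcal A}$
for every $i$. The second term in (2b) is then zero.
\end{proof}

\begin{remark}
The proof uses \eqref{tube} at the single radius $r$. It therefore works
for any set with nonempty boundary, with $C_{\partial A}r^q$ replaced by
any upper bound for $\vol((\partial A)^{(r)})$.

For large $T$, the choice $r=T^{-(s-d)/(2s)}$ gives a gap
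$O_{\M,s}(C_{\partial A}T^{-q(s-d)/(2s)})$. As $s$ grows, this exponent
approaches the exponent $q/2$ of the construction in \cite{CGT,Amri}.
Like \cite[Theorem 3.3]{EK}, our theorem does not attain it.
\end{remark}

\begin{remark}[Effectivity]\label{effective}
The constants above are explicit in terms of $d$, $\kappa$, $\lambda_1$,
the diameter, $L$, and finitely many derivatives of $\eta$, of the
metric, and of the embedding. As in \cite{EK}, everything can be computed
from a finite normal atlas with cutoff functions, because Whitney's
construction produces an embedding with an explicit $L$. We recall how.

Choose $0<\rho\leq1$ so that the normal charts
$\psi:B_g(p,\rho)\to B_{\R^d}(0,\rho)$ exist and have $2$-Lipschitz
inverses. Cover $\M$ by finitely many balls $B_g(p_i,\rho/2)$, with
charts $\psi_i$. Take $\chi_i\in C_c^\infty(B_g(p_i,\rho))$ equal to $1$
on $B_g(p_i,\rho/2)$, and put $\iota:=(\chi_i,\chi_i\psi_i)_i$. Given
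$x,y\in\M$, let $t:=|\iota(x)-\iota(y)|$ and choose $i$ with
$\chi_i(x)=1$. If $t\geq1/2$, then
$d_g(x,y)\leq2t\operatorname{diam}\M$. If $t<1/2$, then $\chi_i(y)>1/2$,
and the identity
\[
\chi_i(y)\bigl(\psi_i(y)-\psi_i(x)\bigr)
=(\chi_i\psi_i)(y)-(\chi_i\psi_i)(x)
+\bigl(\chi_i(x)-\chi_i(y)\bigr)\psi_i(x)
\]
gives $|\psi_i(y)-\psi_i(x)|\leq4t$, so $d_g(x,y)\leq8t$. Dividing
$\iota$ by $\max_\M\|d\iota\|$ yields \eqref{bilip}.
\end{remark}

\appendix

\section{Riemannian geometric tools}\label{tools}

We prove \eqref{coefficient} and \eqref{tail}. The first lemma is well
known \cite{Hormander68,LY,WZ}; we include its proof to keep the note
self-contained. We use Bochner's formula: for a real smooth function $v$,
\[
-\tfrac12\Delta|\nabla v|^2
=|\nabla^2v|^2-\langle\nabla\Delta v,\nabla v\rangle
+\operatorname{Ric}_g(\nabla v,\nabla v).
\]
We also use the bound $\vol(B_g(x,\rho))\gg_\M\rho^d$ for
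$0<\rho\leq\lambda_1^{-1/2}$, which holds by compactness and is effective
by the Bishop--Gromov inequality.

For a finite nonempty set $J$ of positive integers, put
$\Phi_J:=(\varphi_j)_{j\in J}:\M\to\C^J$, so that
\[
|\Phi_J|^2=\sum_{j\in J}|\varphi_j|^2,\qquad
|\nabla\Phi_J|^2=\sum_{j\in J}|\nabla\varphi_j|^2.
\]

\begin{lemma}\label{bochner}
If $\lambda_j\leq\Lambda$ for all $j\in J$, then
\[
\|\nabla\Phi_J\|_\infty\ll_\M\Lambda^{1/2}\|\Phi_J\|_\infty,
\qquad
\|\Phi_J\|_\infty^2\ll_\M\Lambda^{d/2}.
\]
\end{lemma}

\begin{proof}
Write $\Phi:=\Phi_J$, $E:=\|\Phi\|_\infty^2$, and $a:=2\Lambda+\kappa$.
Since $\Lambda\geq\lambda_1$, we have $a\ll_\M\Lambda$. Let $v$ be the
real or imaginary part of some $\varphi_j$ with $j\in J$. Then
$\Delta v=\lambda_jv$, so
\[
-\tfrac12\Delta|\nabla v|^2\geq-(\Lambda+\kappa)|\nabla v|^2,
\qquad
-\tfrac12\Delta(v^2)\geq|\nabla v|^2-\Lambda v^2.
\]
Summing over all these $v$, we find that $F:=|\nabla\Phi|^2+a|\Phi|^2$
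satisfies
\[
-\tfrac12\Delta F\geq\Lambda\bigl(|\nabla\Phi|^2-a|\Phi|^2\bigr).
\]
At a maximum point of $F$ the left side is nonpositive, so
$F\leq2a|\Phi|^2$ there. Hence $|\nabla\Phi|^2\leq F\leq2aE$ on all of
$\M$, which is the first assertion.

Choose $x_0$ with $|\Phi(x_0)|^2=E$, and put
$p:=\sum_{j\in J}\overline{\varphi_j(x_0)}\varphi_j$. Then
$p(x_0)=E=\|p\|_2^2$, and
$|\nabla p|\leq E^{1/2}|\nabla\Phi|\leq\sqrt{2a}\,E$. Thus $|p|\geq E/2$
on the ball of radius $(8a)^{-1/2}\leq\lambda_1^{-1/2}$ about $x_0$. It
follows that $E=\|p\|_2^2\gg_\M E^2a^{-d/2}$, which is the second
assertion.
\end{proof}

\begin{lemma}\label{decay}
The estimates \eqref{coefficient} and \eqref{tail} hold for every
$f\in C^\infty(\M)$.
\end{lemma}

\begin{proof}
Let $\Lambda>0$, suppose that $\Lambda\leq\lambda_j\leq2\Lambda$ for all
$j\in J$, and put $\widehat f_J:=(\widehat f(j))_{j\in J}\in\C^J$.
Green's formula gives
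\[
\lambda_j^k\widehat f(j)=\int_\M(\D_{2k}f)\,\overline{\varphi_j},
\qquad
\lambda_j^{k+1}\widehat f(j)
=\int_\M\langle\D_{2k+1}f,\nabla\overline{\varphi_j}\rangle.
\]
Taking Euclidean norms over $j\in J$, we obtain
\[
\Lambda^k|\widehat f_J|\leq\|\D_{2k}f\|_1\|\Phi_J\|_\infty,
\qquad
\Lambda^{k+1}|\widehat f_J|\leq\|\D_{2k+1}f\|_1\|\nabla\Phi_J\|_\infty.
\]
By the first assertion of Lemma \ref{bochner}, for $n$ of either parity,
\begin{equation}\label{block}
|\widehat f_J|\ll_\M\Lambda^{-n/2}\|\Phi_J\|_\infty\|\D_nf\|_1.
\end{equation}
The case $J=\{j\}$, $\Lambda=\lambda_j$ is \eqref{coefficient}.

Now take $n=s$ and $J=\{j:\Lambda\leq\lambda_j<2\Lambda\}$, if this set
is nonempty. By Cauchy--Schwarz, \eqref{block}, and the second assertion
of Lemma \ref{bochner},
\[
\|S_{2\Lambda}f-S_\Lambda f\|_\infty
\leq|\widehat f_J|\,\|\Phi_J\|_\infty
\ll_\M\Lambda^{-(s-d)/2}\|\D_sf\|_1.
\]
For empty $J$ the left side is zero. Sum over $\Lambda=2^\ell T$,
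$\ell\geq0$. Since $s\geq d+1$, the series of blocks converges uniformly,
and its sum is $O_\M(T^{-(s-d)/2}\|\D_sf\|_1)$. In $L^2$ the same series
converges to the continuous function $f-S_Tf$. The two limits therefore
agree everywhere, which proves \eqref{tail}.
\end{proof}

\end{document}
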